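\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\title{Blind deconvolution remains possible when the noise depends on the signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the law of a signal observed once through an unknown noise which depends on the signal. Two nonparametric classes of noise are considered. The first contains every L\'evy process evaluated at the signal and followed by an arbitrary additive error, hence additive, Poisson and Poisson--Gaussian noise. The second consists of continuous exponential families with unknown sufficient statistic, carrier and dimension, and includes unknown nonlinear mixing. We prove that a light-tailed signal is identifiable up to an affine map as soon as it depends suitably on one auxiliary variable. This variable may be the rest of a noisy multivariate signal or, for a scalar signal, a label with three values. For bounded scalar signals we determine exactly when the dependence condition holds: it reduces to the condition known for additive noise, apart from symmetric laws and certain laws of finite rank. For coordinatewise noise of the first class, we then construct a tuning-free estimator which is strongly consistent over the whole model. Finally, we show that no rate of convergence holds over this model.
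\end{abstract}

\section{Introduction}

The error made by a measuring device often depends on the quantity being measured. Photon counts, for instance, have a variance which grows with the intensity, and are then amplified and read with a further error \cite{Foi}. A general description of such data is
\begin{equation}\label{eq:model}
Y\mid X\sim K(X,\cdot),
\end{equation}
where $X$ is the signal and the Markov kernel $K$ is called the \emph{channel}. Classical deconvolution \cite{Meister} deals with the case where $K(x,\cdot)$ is the law of $x+\varepsilon$ and the law of $\varepsilon$ is known.

Following \cite{GR}, Gassiat, Le Corff and Leh\'ericy \cite{GLL} discovered that this knowledge can be dispensed with. If the signal has light tails and two suitably dependent components, and if the two components of the noise are independent, then both laws are identifiable up to translation. Their result has been extended and applied in \cite{Halva,CGL1,CGL2}. All these works need the noise to be additive and independent of the signal. Self-supervised image denoising \cite{N2S,N2V,TD}, one of their motivations, is routinely applied to noise which is not. Identifiability under signal-dependent noise was raised as an open problem in \cite{Ollion}, in a location-scale formulation.

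Earlier results on signal-dependent noise use other kinds of information. Hu and Schennach \cite{HS} work with two conditionally independent auxiliary variables and injective operators, which excludes a finite instrument for a continuous signal. Discrete instruments are allowed in \cite{EZ}, within a small noise approximation. For a L\'evy process observed at a random time, the law of the time is estimated in \cite{BS} when the process is known, and the process is estimated in \cite{Bel} when several independent components share the same time. In nonlinear independent component analysis, unknown sufficient statistics are identified in \cite{iVAE} when the natural parameter is a function of an observed variable.

Our main result shows that dependence within the data is enough to separate a signal from an unknown signal-dependent noise. We observe $Y$ together with one arbitrary variable $W$ related to $X$. The channel belongs to one of two classes, of which the typical members are
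\begin{equation}\label{eq:two}
Y=Z(X)+\varepsilon
\qquad\text{and}\qquad
K(x,dy)\propto e^{x\cdot T(y)}\nu(dy).
\end{equation}
The L\'evy process $Z$, the law of $\varepsilon$, the statistic $T$ and the measure $\nu$ are all unknown. No moment of $Z$ or $\varepsilon$ is needed, and the characteristic function of $\varepsilon$ may vanish. We prove that the law of the signal is identifiable up to an affine map, and that the channel is too under a minor condition. Some restriction on the channel is necessary: we show that the same statement is false for general location-scale noise.

The proof rests on the following observation. In both classes, the data reveal the conditional Laplace transforms $\E[e^{u\cdot X}\mid W]$, suitably weighted, up to an unknown factor and at \emph{unknown points} $u$. We thus see a piece of a holomorphic curve or variety in a projective space, without its parametrization. For additive noise the parametrization is known, and the factor is found by looking for common zeros, as in \cite{GLL} and in multichannel blind identification \cite{Xu}. Our main task is to show that the parametrization is also determined by the image.

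The second part of the paper concerns estimation. The estimator of \cite{GLL} requires a known closed set of signals, all satisfying the dependence condition, and the design of such a set is left open there. We remove this requirement. Among all the ways of explaining the data, the true signal is the one which minimizes $\sum|z|^{-2}$, where $z$ runs over the zeros of the marginal Laplace transforms. Minimizing this quantity gives a consistent estimator.

Section~\ref{sec:ident} contains the identifiability theorem, a study of its assumptions and several applications. The estimator is the subject of Section~\ref{sec:est} and the lower bound that of Section~\ref{sec:low}. Open questions are collected in Section~\ref{sec:conc}, and the main proofs in the appendices.

\section{Identifiability results}\label{sec:ident}

\subsection{General theorem}

\begin{itemize}
\item[\textbf{H1}] The signal $X$ takes values in $\R^m$ and $W$ in a standard Borel space. Given $(X,W)$, the variable $Y$ has law $K(X,\cdot)$. Only $(Y,W)$ is observed.
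\end{itemize}

We write $u\cdot x=\sum_l u_lx_l$, without conjugation. A subset of $\C^m$ is \emph{thin} if it lies in a countable union of locally closed complex submanifolds of dimension less than $m$, and \emph{thick} otherwise. For $m=1$, thick means uncountable. By Fubini's theorem, a product of $m$ atomless measures on $\C$ gives no mass to a thin set. Hence subsets of $\R^m$ of positive Lebesgue measure are thick, and so are products of $m$ nonconstant continuous curves.

\paragraph{Affine channels.} The channel is \emph{affine} if $Y\in\R^p$ and, for all $x$ in a convex set containing $X$ almost surely,
\[
\int e^{it\cdot y}K(x,dy)=\varphi(t)\,e^{\psi(t)\cdot x},\qquad t\in\R^p,
\]
where $\varphi:\R^p\to\C$ and $\psi:\R^p\to\C^m$ are continuous, $\psi(0)=0$, and $\psi$ maps every neighborhood of $0$ onto a thick set. Any additive noise is affine, with $\psi(t)=it$. For a scalar $X\geq0$, the channel $Z(X)+\varepsilon$ is affine for every real L\'evy process $Z$ other than $0$ and every $\varepsilon$, with $Z$, $\varepsilon$ and $(X,W)$ independent.

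\paragraph{Exponential channels.} The channel is \emph{exponential} if
\[
K(x,dy)=e^{x\cdot T(y)-\Lambda(x)}\nu(dy),
\]
where $\nu$ is a $\sigma$-finite measure on an arbitrary space, $T$ is measurable, and $T(Y)$ has a Lebesgue density on $\R^m$.

\medskip
For an affine channel, let $\mu$ be the law of $(X,W)$. For an exponential channel, let $\mu$ be this law multiplied by $e^{-\Lambda(x)}$ and normalized; its mass is assumed finite. We call $\mu$ \emph{light-tailed} if
$\int e^{u\cdot x}d\mu\leq C\exp(C\|u\|^\rho)$ on $\R^m$ for some $C$ and some $\rho<2$. For $u\in\C^m$ and $f$ real, bounded and measurable, set
\[
L(u,f)=\int e^{u\cdot x}f(w)\,\mu(dx,dw).
\]
Let $D$ be the set of $u\in\C^m$ for which there is $u'\neq u$ such that the functionals $L(u,\cdot)$ and $L(u',\cdot)$ are linearly dependent.

\begin{itemize}
\item[\textbf{H2}] For every $u\in\C^m$, the functional $L(u,\cdot)$ is not zero.
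\item[\textbf{H3}] The set $D$ is at most countable.
\item[\textbf{H4}] There are $x_0\in\R^m$, $\delta,C>0$ and $\theta\in(0,1)$ such that for all $u\in\C^m$,
\[
\sup_{|f|\leq1}|e^{-u\cdot x_0}L(u,f)|\geq\exp\big(\delta\|\Re u\|-C(1+\|u\|)^\theta\big).
\]
\end{itemize}

\begin{theo}\label{th:id}
Let $(X,W,Y)$ and $(\tilde X,\tilde W,\tilde Y)$ satisfy H1, with signals in $\R^m$ and $\R^{\tilde m}$ and with channels which are both affine or both exponential. Assume that $\mu$ and $\tilde\mu$ are light-tailed and satisfy H2. Assume that $\mu$ satisfies H3 and, if $m\geq2$, H4.

If $(Y,W)$ and $(\tilde Y,\tilde W)$ have the same law, there are a real $m\times\tilde m$ matrix $A$ of rank $m$ and $b\in\R^{\tilde m}$ such that
\[
(\tilde X,\tilde W)\overset{d}{=}(A^\top X+b,\,W).
\]
Moreover:
\begin{enumerate}
\item[(i)] For exponential channels, $T(Y)-A\tilde T(Y)$ is almost surely constant and
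\begin{equation}\label{eq:triple}
(\tilde X,\tilde W,\tilde Y)\overset{d}{=}(A^\top X+b,\,W,\,Y).
\end{equation}
\item[(ii)] For affine channels, $\psi=A\tilde\psi$ and $\varphi=\tilde\varphi e^{b\cdot\tilde\psi}$ near $0$. Identity \eqref{eq:triple} holds if $D$ is empty or if $\psi$ is constant on no nonempty open set.
\end{enumerate}
\end{theo}

Theorem~\ref{th:id} is proved in Appendix~\ref{app:id}, from a rigidity result established in Appendix~\ref{app:rig}.

\paragraph{Comments on Theorem~\ref{th:id}.}
An affine change of the signal can be absorbed by the channel, so this indeterminacy is unavoidable. It disappears when both channels are unbiased, that is, when $\E[Y\mid X]=X$. The dimension is identified too, since $\tilde m=m$ unless $\tilde X$ lies in a hyperplane. Identity \eqref{eq:triple} identifies the channel and the Bayes denoiser $\E[X\mid Y,W]$. By analyticity, the condition on $\psi$ in (ii) holds when $Z$ is a subordinator or when $|Z(1)|$ has an exponential moment.

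The tail condition is that of \cite{GLL}, and H2 is one half of their dependence assumption. Assumption H2 says that no additive noise is left inside the signal. Assumption H3 plays the same role for signal-dependent noise. Both hold, with $D=\emptyset$, if $\E[g(X)\mid W]=0$ implies $g(X)=0$ for integrable $g(X)$, but they are much weaker than this completeness property. Assumption H4 is a quantitative form of H2 and is used only for vector signals. Neither H3 nor H4 is required of the competing model.

\subsection{Scope and sharpness of the assumptions}

For bounded scalar signals, the gap between H2 and H3 can be described exactly.

\begin{theo}\label{th:class}
Let $m=1$, let $X$ be bounded and nonconstant, and assume H2. Then H3 fails if and only if at least one of the following holds.
\begin{enumerate}
\item[(S)] There are $u_0,x_0\in\R$ such that $e^{u_0x}\mu(dx,dw)$ is invariant under $(x,w)\mapsto(2x_0-x,w)$.
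\item[(R)] There is a meromorphic function $p$ on $\C$ such that every ratio $L(\cdot,f)/L(\cdot,1)$ is a rational function of $p$.
\end{enumerate}
In case (R), the functions $L(\cdot,f)$ span a finite-dimensional space, so that $\mu$ is a finite linear combination of product measures.
\end{theo}

The proof is in Appendix~\ref{app:class}. Apart from symmetric laws and laws of finite rank, the assumption which removes additive noise from a bounded signal therefore removes signal-dependent noise as well.

\paragraph{Three populations are enough.}
Let $W\in\{0,1,2\}$ and let $X$ be bounded. Let $[a_w,b_w]$ be the convex hull of its support given $W=w$, and write $L_w=L(\cdot,\mathbf 1_{\{w\}})$. Assume that the $L_w$ have no common zero, that the three midpoints are not all equal, and that $(b_1-b_0)/(b_2-b_0)$ is irrational. The midpoints exclude (S). Under (R), the ratios $L_1/L_0$ and $L_2/L_0$ would satisfy a polynomial relation. This is impossible, because distinct monomials in these ratios have distinct exponential rates as $u\to+\infty$. So H2 and H3 hold. Uniform laws on $[0,1]$, $[0,\sqrt2]$ and $[0,\sqrt3]$ are an example. With two populations, (R) always holds.

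\medskip
In any dimension, a finite $W$ is enough for almost every signal, in the following sense. Let $N\geq4m+2$ and $s>m$. Let $g_1,\dots,g_N$ be integrable functions on $[-1,1]^m$, bounded below by a positive constant. Let $\xi_{w,k},\xi'_{w,k}$ be independent and uniform on $[-1,1]$. For $\eta>0$ small enough to ensure positivity, define $\mu$ on $[-1,1]^m\times\{1,\dots,N\}$ by
\[
\mu(dx,\{w\})\propto\Big(g_w(x)+\eta\sum_{k\in\mathbb Z^m}\frac{\xi_{w,k}\cos(\pi k\cdot x)+\xi'_{w,k}\sin(\pi k\cdot x)}{(1+\|k\|)^s}\Big)dx .
\]

\begin{prop}\label{prop:gen}
Almost surely, $\mu$ satisfies H2 and H4, and $D$ is empty.
\end{prop}

The proof is in Appendix~\ref{app:gen}. The next three examples show that both exceptions in Theorem~\ref{th:class} can destroy identifiability, and that the channel cannot be arbitrary.

\paragraph{A failure in case (R).}
Let $X=W$ be uniform on $\{0,\dots,N\}$, and let $\tilde X$ be binomial with parameters $X$ and $q\in(0,1)$. Given $\tilde X$, let $Y$ be gamma with shape $\tilde X$ and scale $1$. Then
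\[
\E[e^{itY}\mid X]=\Big(\frac{1-i(1-q)t}{1-it}\Big)^X
=\exp\Big(X\int_0^\infty(e^{ity}-1)\frac{e^{-y}-e^{-y/(1-q)}}{y}\,dy\Big).
\]
Thus $Y$ is the output of an affine channel both for $X$ and for $\tilde X$. Both signals satisfy H2, since they vanish when $W=0$. Only the first is a function of $W$.

\paragraph{A failure in case (S).}
Let $X$ be bounded and nonconstant, with H2 and with (S) for $u_0=x_0=0$. Recall the classical formula for the telegraph equation, where $I_0$ is the modified Bessel function and $x\geq0$:
\[
2\cosh\big(x\sqrt{v^2+1}\big)=e^{vx}+e^{-vx}+\int_{-x}^xe^{vy}\,\partial_x\big[I_0(\sqrt{x^2-y^2})\big]dy .
\]
It shows that $\tilde L(v,f)=L(\sqrt{v^2+1},f)/L(1,1)$ comes from another bounded signal, which satisfies H2. With Lebesgue measure on $[2,3]$ as carrier, the statistics $T(y)=y$ and $\tilde T(y)=\sqrt{y^2-1}$ give the same law of $(Y,W)$. They are not affinely related.

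\paragraph{A failure for location-scale noise.}
Consider channels $Y=X+\sigma(X)\varepsilon$ with $\sigma$ and the law of $\varepsilon$ unknown, as in \cite{Ollion}. Take $X=W$ uniform on $[1,2]$, $\sigma(x)=x^2$ and $\varepsilon$ uniform on $[-1,1]$. The functions
\[
x\mapsto\E[e^{uY}\mid W=x]=e^{ux}\frac{\sinh(ux^2)}{ux^2}
\]
are entire and nonzero. If two of them are proportional, their zeros give $u'=\pm u$, and the exponential factor then gives $u'=u$. So the pair $(Y,W)$ satisfies H2 and H3, as does $(X,W)$. The data are explained equally well by the bounded signal $Y$ observed without noise.

\subsection{Applications to structured models}

\subsubsection{Multivariate signals with coordinatewise noise}\label{sec:multi}

Let $\mathbf X=(X_1,\dots,X_d)$, $d\geq2$, have a light-tailed law $R$. Given $\mathbf X$, let the real variables $Y_1,\dots,Y_d$ be independent, with $Y_j$ drawn from $X_j$ through an affine channel $(\varphi_j,\psi_j)$. The main example is
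\begin{equation}\label{eq:pixel}
Y_j=Z_j(X_j)+\varepsilon_j,\qquad 1\leq j\leq d.
\end{equation}
No side information is available here: the other coordinates serve as the auxiliary variable. The subscript $-j$ denotes removal of the $j$th coordinate.

\begin{lem}\label{lem:transfer}
Let $\xi$ be a linear combination of variables $e^{uX_j}$, $u\in\C$. Then $\E[\xi\mid X_{-j}]=0$ if and only if $\E[\xi e^{it\cdot Y_{-j}}]=0$ for all $t$ near $0$. In particular, H2 and the set $D$ are the same for the pairs $(X_j,X_{-j})$ and $(X_j,Y_{-j})$.
\end{lem}

\begin{proof}
If $\E[\xi\mid X_{-j}]=0$, then $\E[\xi\mid Y_{-j}]=0$ by conditional independence. Conversely, the $\varphi_k$ do not vanish near $0$. The entire function $z\mapsto\E[\xi e^{z\cdot X_{-j}}]$ therefore vanishes at $(\psi_k(t_k))_{k\neq j}$ for all small $t$. These points form a thick set, so the function is zero.
\end{proof}

\begin{cor}\label{cor:multi}
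Consider two such models, with signals $\mathbf X$ and $\tilde{\mathbf X}$. Assume that for each $j$, the pair $(X_j,X_{-j})$ satisfies H2 and H3, and the pair $(\tilde X_j,\tilde X_{-j})$ satisfies H2. If the observations have the same law, then $\tilde{\mathbf X}$ has the law of $(\alpha_jX_j+b_j)_{j\leq d}$ for some real $\alpha_j\neq0$ and $b_j$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:id} with $W=Y_{-j}$. It gives $\psi_j=\alpha_j\tilde\psi_j$ and $\varphi_j=\tilde\varphi_je^{b_j\tilde\psi_j}$ near $0$. Comparing the joint characteristic functions of the observations, we find that the Laplace transforms of $\tilde{\mathbf X}$ and $(\alpha_jX_j+b_j)_j$ agree at $(\tilde\psi_j(t_j))_j$ for small $t$. These points form a thick set, so the transforms are equal.
\end{proof}

\subsubsection{Errors in variables and repeated measurements}

Take $d=2$ and $X_2=g(X_1)$, where $g$ is measurable and one-to-one, $X_1$ has no atom, and $(X_1,X_2)$ is light-tailed. Each coordinate is a function of the other, and distinct exponentials of an atomless variable are not proportional. So H2 holds and $D$ is empty for both pairs. The law of $X_1$, the regression function and both channels are thus identifiable up to affine changes of the two axes. When $g$ is the identity, this covers two measurements made by different unknown devices.

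\subsubsection{Unknown blur}

Let $X\in\R_+^m$ and $Y_j=Z_j((BX)_j)+\varepsilon_j$ for $j\leq p$. Here $B$ is an unknown matrix of rank $m$ with nonnegative entries, and the $Z_j$ are independent nonzero L\'evy processes with exponents $\psi_j$. The coordinates of $\varepsilon$ may be dependent. This channel is affine, with $\psi(t)=B^\top(\psi_j(t_j))_j$, because a linear surjection preserves thickness. Under the assumptions of Theorem~\ref{th:id}, the dimension and the law of $X$ are identifiable up to an affine map.

\subsubsection{Nonlinear mixing}

Let $Y=g(S)$, where $g$ is an unknown measurable injection with measurable inverse. If $S$ is drawn from $X$ through an exponential channel with statistic $T_0$, then the channel from $X$ to $Y$ is exponential with statistic $T_0\circ g^{-1}$. Under its assumptions, Theorem~\ref{th:id} identifies this statistic up to an affine map. This is the conclusion reached in \cite{iVAE} when $X$ is a function of $W$. Here $X$ may be random given $W$, with an unknown law and dependent coordinates. When $S$ is the sum of $X$ and a nondegenerate Gaussian vector, $T_0$ is linear, and $g^{-1}$ itself is identified up to an affine map.

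\section{Estimation}\label{sec:est}

We observe $n$ independent copies of $\mathbf Y$ in the model of Section~\ref{sec:multi}, and assume that every pair $(X_j,X_{-j})$ satisfies H2 and H3. Write $Q^\circ$ for the law obtained from $Q$ by giving each coordinate mean $0$ and variance $1$. In view of Corollary~\ref{cor:multi}, we define the loss $\ell(Q,R)$ as the smallest $2$-Wasserstein distance between $Q$ and an image of $R^\circ$ under sign changes of the coordinates.

\subsection{Estimation procedure}

Let $Q$ be a law on $\R^d$ with entire Laplace transform $L_Q$ and marginal transforms $L_{Q,j}$. Counting zeros with multiplicity, set
\[
V_j(Q)=\sum_{z:\,L_{Q,j}(z)=0}|z|^{-2},\qquad V(Q)=\sum_{j=1}^dV_j(Q).
\]
For a light-tailed law, the variance of the $j$th coordinate is $-\sum z^{-2}$. Thus $V_j$ is the variance with all cancellations removed.

Let $\hat\Phi_n$ be the empirical characteristic function and $(e_j)$ the canonical basis. Let $\hat\tau_n$ be the largest $\tau\in\{1,1/2,1/4,\dots\}$ such that $|\hat\Phi_n(te_j)|\geq1/2$ for all $j$ and all $|t|\leq\tau$. Let $\hat p_n$ be the proportion of observations with norm larger than $n$, and put $\delta_n=n^{-1/3}+4\hat p_n$.

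Call a centered light-tailed law $Q$ \emph{admissible} if there are continuous functions $v_j,c_j$ from $[-\hat\tau_n,\hat\tau_n]$ to the closed unit disc, with
\[
v_j(0)=0,\quad c_j(0)=1,\quad v_j(-t)=\overline{v_j(t)},\quad c_j(-t)=\overline{c_j(t)},
\]
such that
\begin{equation}\label{eq:fit}
\sup_{t\in[-\hat\tau_n,\hat\tau_n]^d}\Big|\hat\Phi_n(t)-L_Q\big(v_1(t_1),\dots,v_d(t_d)\big)\prod_{j=1}^dc_j(t_j)\Big|\leq\delta_n .
\end{equation}
Let $\hat Q_n$ be any admissible law which minimizes $V$ up to $1/n$. The estimator is $\hat Q_n^\circ$.

\subsection{Consistency}

\begin{theo}\label{th:cons}
Almost surely, $\hat Q_n^\circ$ is well defined for large $n$ and $\ell(\hat Q_n^\circ,R)\to0$, whichever approximate minimizers are chosen.
\end{theo}

The proof is in Appendix~\ref{app:cons}. The procedure uses no bound on the tails of the signal, no measure of its dependence, and no information on the channels beyond their being affine. The minimization is not restricted to laws satisfying H2 or H3. This is why the closed set of \cite{GLL} is not needed.

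\section{Lower bound}\label{sec:low}

Theorem~\ref{th:cons} cannot be supplemented by a rate, even a pointwise one, and even for additive noise.

\begin{theo}\label{th:low}
Let $d\geq2$. For every sequence of estimators $\hat R_n$ and every positive sequence $r_n\to0$, there is a model satisfying the assumptions of Section~\ref{sec:est} for which $\PP(\ell(\hat R_n,R)>r_n)$ does not tend to $0$. The signal may be taken bounded and absolutely continuous, and the noise additive and bounded.
\end{theo}

The proof is in Appendix~\ref{app:low}.

\section{Conclusion and future works}\label{sec:conc}

Additivity of the noise is not what makes blind deconvolution possible. It is enough that the channel act on Laplace transforms by a change of variable and a multiplication, both of which may be unknown.

Several questions remain. By Theorem~\ref{th:low}, rates require quantitative versions of H2 and H3, and we have not determined them. Our estimator covers coordinatewise affine channels only, and we give no efficient algorithm for it. We do not know how far H4 can be weakened. Finally, for location-scale noise our counterexample shows that H2 and H3 are not sufficient, but it does not exclude identifiability under other conditions.

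\appendix

\section{Two lemmas on entire functions}\label{app:ent}

Zeros are counted with multiplicity, and $M(r,p)=\max_{|u|=r}|p(u)|$. We use the classical theory of entire and meromorphic functions \cite{Levin,Hayman} and of analytic sets \cite{Chirka}. We recall two facts. An entire function with $\log M(r,p)=o(r)$ which is bounded on a line is constant (Phragm\'en--Lindel\"of). An entire function has finite order if the preimages of two distinct values have a finite exponent of convergence (Borel).

\begin{lem}\label{lem:zeros}
The zeros of the Laplace transform of a light-tailed law on $\R$, other than a Dirac mass, satisfy $\sum|z|^{-1}=\infty$.
\end{lem}

\begin{proof}
Otherwise, by Hadamard's theorem, the transform is $e^{\lambda u}\Pi(u)$ with $\Pi(u)=\prod(1-u/z)$. The zeros come in conjugate pairs, so $\lambda$ is real and $\Pi$ is bounded on $i\R$. Since $\log M(r,\Pi)=o(r)$, the function $\Pi$ is constant and the law is a Dirac mass.
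\end{proof}

The next lemma is in the spirit of Edrei and Fuchs \cite{EF}.

\begin{lem}\label{lem:cover}
Let $p$ be a nonconstant entire function.
\begin{enumerate}
\item[(i)] Suppose that $p$ is transcendental and of finite order. For $|z|$ large, define $r(z)$ by $M(r(z),p)=3|z|$. Then $r(z)=|z|^{o(1)}$, and $p$ takes the value $z$ in the disc $|u|\leq2r(z)^2$.
\item[(ii)] Let $z_k\to\infty$ satisfy $\sum(1+|z_k|)^{-\sigma}=\infty$, where $\sigma>0$. If $\sum_k\sum_{p(u)=z_k}(1+|u|)^{-2}<\infty$, then $p$ is a polynomial of degree less than $2/\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $M(r,p)$ grows faster than any power of $r$, which gives $r=r(z)=|z|^{o(1)}$. Suppose that $p$ omits $z$ on $|u|\leq2r^2$. On this disc, let $q=\log\big((z-p)/(z-p(0))\big)$, with $q(0)=0$. Finite order gives $\Re q\leq r^C$. By the Borel--Carath\'eodory inequality, $M(r^2,q)\leq2r^C$. Also $M(1,q)=O(1/|z|)$. The three circles theorem yields
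\[
M(r,q)^2\leq M(1,q)\,M(r^2,q)=O(r^C/|z|)=o(1).
\]
But at a point of the circle $|u|=r$ where $|p|=3|z|$, we have $\Re q\geq\log2-o(1)$. This is a contradiction for large $|z|$.

(ii) By Borel's theorem, $p$ has finite order. If it were transcendental, each large $z_k$ would have a preimage of modulus at most $|z_k|^{o(1)}$, and the double series would diverge. So $p$ is a polynomial, of degree $n$ say. The preimages of $z_k$ have modulus of order $|z_k|^{1/n}$, whence $2/n>\sigma$.
\end{proof}

\section{Rigidity of the parametrization}\label{app:rig}

Let $F=(F_i)_{i\in I}$ and $\tilde F=(\tilde F_i)_{i\in I}$ be families of entire functions on $\C^m$ and $\C^{\tilde m}$. Assume that $I$ contains an index $0$ with $F_0(0)=\tilde F_0(0)=1$. Let $D$ be the set of $u$ such that $F(u)$ and $F(u')$ are linearly dependent for some $u'\neq u$, and let
\[
\Gamma=\{(v,u):\ \tilde F(v)\text{ is a nonzero multiple of }F(u)\}.
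\]

\begin{prop}\label{prop:rig}
Assume that $F(u)\neq0$ for all $u$, that $D$ is countable, and that the projection of $\Gamma$ on $\C^{\tilde m}$ is thick. Assume also one of the following.
\begin{enumerate}
\item[(a)] $m=1$ and the zeros of $F_0$ satisfy $\sum|z|^{-1}=\infty$. On each complex line where $\tilde F_0\not\equiv0$, its zeros satisfy $\sum(1+\|z\|)^{-2}<\infty$.
\item[(b)] $\sup_i|e^{-u\cdot x_0}F_i(u)|$ satisfies the lower bound of H4, and $\sup_i|\tilde F_i(v)|\leq C\exp(C\|v\|^\rho)$ with $\rho<2$.
\end{enumerate}
Then $\tilde F=a\,(F\circ h)$ for an entire function $a$ and an affine map $h:\C^{\tilde m}\to\C^m$. Consequently,
\begin{equation}\label{eq:alt}
(v,u)\in\Gamma\quad\Longrightarrow\quad u=h(v)\ \text{ or }\ \{u,h(v)\}\subset D .
\end{equation}
If $\Gamma$ is invariant under conjugation and $h$ is not constant, then $h$ has real coefficients.
\end{prop}

\begin{proof}
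\emph{Step 1: a local change of variable.}
If $(v,u)$ and $(v,u')$ are distinct points of $\Gamma$, then $u,u'\in D$. So the fibers of $\Gamma$ over $\C^{\tilde m}$ are countable. Over the open set $\{\tilde F_0\neq0\}$, the set $\Gamma$ is analytic, being defined by the equations
\begin{equation}\label{eq:minor}
\tilde F_i(v)F_j(u)=\tilde F_j(v)F_i(u),\qquad i,j\in I.
\end{equation}
Write this analytic set as a countable union of connected complex manifolds, on each of which the projection to $v$ has constant rank. As the fibers are countable, this rank is the dimension of the manifold. The projection of $\Gamma$ is thick and $\{\tilde F_0=0\}$ is thin, so one of the manifolds has dimension $\tilde m$. Hence $\Gamma$ contains the graph of a holomorphic map $h$, defined near a point $v_0$ with $\tilde F_0(v_0)\neq0$.

Fix $e\in\C^{\tilde m}$ and put $k(s)=h(v_0+se)$ for small $s\in\C$. Steps 2 to 4 show that $k$ is affine. We may assume that it is not constant.

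\emph{Step 2: continuation along the line.}
Divide the functions $s\mapsto\tilde F_i(v_0+se)$ by an entire function having exactly their common zeros. This gives a family $G$ without common zero. The set of $(s,u)\in\C\times\C^m$ such that $G(s)$ and $F(u)$ are proportional is analytic and has countable fibers over $\C$. Its irreducible component $\mathcal C$ containing the graph of $k$ is therefore a closed curve. Let $(\sigma,\upsilon):S\to\mathcal C$ be its normalization. Here $S$ is a connected Riemann surface, and the map is onto, and injective outside a countable set. Neither $\sigma$ nor $\upsilon$ is constant, so $\upsilon^{-1}(D)$ is countable.

We claim that $\sigma$ is injective. Otherwise, as $\sigma$ is open, uncountably many values would have two preimages $\zeta\neq\zeta'$. For such a pair, either $\upsilon(\zeta)=\upsilon(\zeta')$ or $\upsilon(\zeta)\in D$. Each alternative occurs for only countably many $\zeta$, which proves the claim.

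Thus $\mathcal C$ is the graph of a holomorphic extension of $k$ to the domain $\Omega=\sigma(S)$. Since $\mathcal C$ is closed,
\begin{equation}\label{eq:proper}
\|k(s)\|\to\infty\quad\text{as $s\in\Omega$ tends to a point of }\C\setminus\Omega .
\end{equation}
On $\Omega$ we have $\tilde F(v_0+se)=\gamma(s)F(k(s))$, where $\gamma$ is holomorphic and $\gamma(0)\neq0$.

\emph{Step 3: conclusion under (a).}
Suppose that $\Omega$ has a boundary point $s_0\in\C$. Near $s_0$, extend $1/k$ by $0$ outside $\Omega$. By \eqref{eq:proper}, this function is continuous, and it is holomorphic where it does not vanish. By Rad\'o's theorem \cite[Theorem 12.14]{Rudin}, it is holomorphic. So $s_0$ is a pole of $k$, and $k$ maps punctured neighborhoods of $s_0$ onto punctured neighborhoods of infinity.

Choose $i$ with $G_i(s_0)\neq0$. Near $s_0$, the function $F_i\circ k$ does not vanish and $(F_0/F_i)\circ k=G_0/G_i$ is bounded. Hence $F_i$ has finitely many zeros, and $F_0/F_i$ is bounded near infinity and so is rational. Then $F_0$ has finitely many zeros, contrary to (a).

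Therefore $\Omega=\C$. The zeros of $F_0\circ k$ are among those of $\tilde F_0$ on the line. Lemma~\ref{lem:cover}(ii), with exponent $1$, shows that $k$ is affine.

\emph{Step 4: conclusion under (b).}
Put $\kappa=k-k(0)$ and $\gamma_1=\gamma e^{k\cdot x_0}$. On $\Omega$, assumption (b) gives
\begin{equation}\label{eq:pot}
\log|\gamma_1(s)|+\delta\|\Re\kappa(s)\|-C\|\kappa(s)\|^\theta\leq C(1+|s|^\rho).
\end{equation}
Let $\Delta_r$ be the open disc of radius $r$ centered at $0$. Let $\Omega_r$ and $\Omega_{r,N}$ be the components containing $0$ of $\Omega\cap\Delta_r$ and of $\Omega\cap\Delta_r\cap\{\|\kappa\|<N\}$. By \eqref{eq:proper}, $\Omega_{r,N}$ is relatively compact in $\Omega$, and it increases to $\Omega_r$ as $N\to\infty$. Let $\omega_N^s$ be its harmonic measure at $s$, and put $J=\int\|\Re\kappa\|\,d\omega_N^0$.

Subharmonicity gives $\int\log|\gamma_1|\,d\omega_N^0\geq\log|\gamma_1(0)|$. Kolmogorov's inequality \cite[Theorem 4.2]{Duren} states that a bounded holomorphic function $g$ on the unit disc with $g(0)=0$ satisfies $\|g\|_\theta\leq C_\theta\|\Re g\|_1$ on the circle. Applied to the coordinates of $\kappa$, lifted to the universal cover of $\Omega_{r,N}$, it gives $\int\|\kappa\|^\theta d\omega_N^0\leq CJ^\theta$. Integrating \eqref{eq:pot} yields $\delta J-CJ^\theta\leq C(1+r^\rho)$. As $\theta<1$,
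\begin{equation}\label{eq:J}
J\leq C(1+r^\rho),\qquad\text{with $C$ independent of $r$ and $N$.}
\end{equation}

We now remove the boundary of $\Omega$, by an argument of the kind used for Hardy classes in \cite{Parreau}. Since $\|\kappa\|^\theta$ is subharmonic, the harmonic functions $s\mapsto\int\|\kappa\|^\theta d\omega_N^s$ increase with $N$. They are bounded at $0$, so they converge to a harmonic function $U\geq\|\kappa\|^\theta$ on $\Omega_r$. By \eqref{eq:proper}, $U$ tends to $+\infty$ at each point of $\partial\Omega_r\cap\Delta_r$. Its extension by $+\infty$ is therefore superharmonic on $\Delta_r$. Hence $\Delta_r\setminus\Omega_r$ is polar and has zero length \cite{Ransford}. For almost every $r'<r$, the circle $|s|=r'$ thus lies in $\Omega_r$.

For $\epsilon>0$, the subharmonic function $\log\|\kappa\|-\epsilon U$ tends to $-\infty$ at $\partial\Omega_r\cap\Delta_{r'}$. By the maximum principle, it is at most $\max_{|s|=r'}\log\|\kappa\|$ on $\Omega_r\cap\Delta_{r'}$. Letting $\epsilon\to0$ shows that $\kappa$ is bounded there. By \eqref{eq:proper}, $\Delta_{r'}\subset\Omega$. Hence $\Omega=\C$.

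For large $N$, $\omega_N^0$ is now uniform on $|s|=r$. The $j$th Taylor coefficient of $\kappa$ has norm at most $2Jr^{-j}$. By \eqref{eq:J}, it vanishes for $j\geq2$.

\emph{Step 5: the global identity.}
The map $h$ is affine on every line through $v_0$, so it is affine. Equations \eqref{eq:minor} with $u=h(v)$ hold near $v_0$, hence everywhere. As $F$ never vanishes, the quotients $\tilde F_i/(F_i\circ h)$ define a single entire function $a$. This proves the factorization, and \eqref{eq:alt} follows.

If $\Gamma$ is invariant under conjugation, then $(v,\overline{h(\bar v)})\in\Gamma$ whenever $a(\bar v)\neq0$. By \eqref{eq:alt}, $\overline{h(\bar v)}=h(v)$ if moreover $h(v)\notin D$. When $h$ is not constant, such points $v$ are dense. So $h$ is real.
\end{proof}

\section{Proof of Theorem~\ref{th:id}}\label{app:id}

We apply Proposition~\ref{prop:rig} to $F_f=L(\cdot,f)$ and $\tilde F_f=\tilde L(\cdot,f)$, where $|f|\leq1$, with $f=1$ as the distinguished index. If $m=1$, the signal is nonconstant by H3, and (a) follows from Lemma~\ref{lem:zeros} and the light tails of $\tilde\mu$. If $m\geq2$, then (b) holds. The set $\Gamma$ is invariant under conjugation. Thickness is checked below for each class.

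Once $h$ is known to be real, the factor $a$ is found as follows. It has no zero, by H2 for $\tilde\mu$. On every line through $0$ it is a quotient of entire functions of order less than $2$, so its logarithm is affine. It is positive on $\R^{\tilde m}$. Hence
\begin{equation}\label{eq:fact}
\tilde L(v,f)=e^{b\cdot v+c}L(h(v),f),\qquad b\in\R^{\tilde m},\ c\in\R .
\end{equation}

\paragraph{Affine channels.}
Computing $\E[e^{it\cdot Y}f(W)]$ in both models gives
\begin{equation}\label{eq:obs}
\varphi(t)L(\psi(t),f)=\tilde\varphi(t)\tilde L(\tilde\psi(t),f).
\end{equation}
Let $B$ be a ball around $0$ on which the characteristic function of $Y$ does not vanish. Then $(\tilde\psi(t),\psi(t))\in\Gamma$ for $t\in B$, so the projection of $\Gamma$ is thick and the proposition applies.

By \eqref{eq:alt}, the continuous map $\psi-h\circ\tilde\psi$ takes countably many values on $B$, so it is constant. It vanishes where $\psi(t)\notin D$, and such $t$ exist. Thus $\psi=h\circ\tilde\psi$ on $B$. It follows that $h(0)=0$ and that $h$, having a thick image, is onto. So $h$ is a real matrix $A$ of rank $m$, and $c=0$ in \eqref{eq:fact}. This is the stated identity between the laws of the signals.

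Put $\varphi'=\tilde\varphi e^{b\cdot\tilde\psi}$ and $\psi'=A\tilde\psi$. Equation \eqref{eq:obs} becomes $\varphi(t)L(\psi(t),\cdot)=\varphi'(t)L(\psi'(t),\cdot)$ for all $t$. By H2, $\varphi=\varphi'$ on $B$, and $\varphi$ and $\varphi'$ have the same zeros. If $\varphi(t)\neq0$ and $\psi(t)\notin D$, then $\psi'(t)=\psi(t)$ and $\varphi'(t)=\varphi(t)$. So $\varphi e^{\psi\cdot x}=\varphi'e^{\psi'\cdot x}$ outside $\psi^{-1}(D)$. Under the condition in (ii), this set has empty interior, since a continuous map from a ball to a countable set is constant. By continuity the equality holds everywhere, which proves \eqref{eq:triple}.

\paragraph{Exponential channels.}
The law of $(X,W,Y)$ is proportional to $e^{x\cdot T(y)}\mu(dx,dw)\nu(dy)$. The conditional law of $W$ given $Y=y$ is therefore $L(T(y),\cdot)/L(T(y),1)$. By uniqueness of conditional laws, $(\tilde T(Y),T(Y))\in\Gamma$ almost surely. Since $\tilde T(Y)$ has a density, the projection of $\Gamma$ is thick.

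Almost surely $T(Y)\notin D$, so $T(Y)=h(\tilde T(Y))$ by \eqref{eq:alt}. As $T(Y)$ has a density, $h$ is onto, and so it is real: $h(v)=Av+\beta$. By \eqref{eq:fact}, $\tilde\mu$ is proportional to the image of $e^{\beta\cdot x}\mu$ under $x\mapsto A^\top x+b$.

The law of $Y$ is proportional both to $L(T,1)\nu$ and to $\tilde L(\tilde T,1)\tilde\nu$. Hence $\nu$ is proportional to $e^{b\cdot\tilde T}\tilde\nu$. The law of $(\tilde X,\tilde W,\tilde Y)$ is thus proportional to the image, under the same affine map, of
\[
e^{(A^\top x+b)\cdot\tilde T(y)+\beta\cdot x}\mu(dx,dw)\tilde\nu(dy)\ \propto\ e^{x\cdot T(y)}\mu(dx,dw)\nu(dy).
\]
This is \eqref{eq:triple}. \qed

\section{Proof of Theorem~\ref{th:class}}\label{app:class}

Write $L_f=L(\cdot,f)$, and let $\mathsf T$ and $\mathsf N$ be the Nevanlinna characteristic and counting functions. The $L_f$ have uniformly bounded exponential type, and each is bounded on $i\R$. We use three known results.
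\begin{itemize}
\item \emph{Cartwright--Levinson} \cite[Lecture 17]{Levin}. The number of zeros of $L_1$ in $|u|\leq r$ is asymptotic to a positive multiple of $r$. All but $o(r)$ of them lie in any given angular neighborhood of $i\R$.
\item \emph{Wiman.} For a nonconstant entire function of order less than $1/2$, the minimum modulus on $|z|=r$ is unbounded in $r$. Such a function is therefore unbounded on every unbounded connected set.
\item \emph{Grauert}, see \cite[Theorem A]{ER}. Suppose that the graph of an equivalence relation on $\C$ is analytic, of pure dimension one, and contains no horizontal or vertical line. Then its classes are the fibers of a holomorphic map from $\C$ onto $\C$, $\C\setminus\{0\}$, the sphere or a torus.
\end{itemize}
For each zero $z$ of $L_1$, H2 shows that $\{f:L_f(z)=0\}$ is a proper closed subspace of the space of bounded measurable functions. By Baire's theorem, we may fix $g$ such that $L_g$ and $L_1$ have no common zero.

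\paragraph{Each case contradicts H3.}
Under (S), $L_f(u_0+u)=e^{2x_0u}L_f(u_0-u)$ for all $f$, so H3 fails. Under (R), $p$ is transcendental, because $L_g/L_1$ has infinitely many poles. By Picard's theorem, $p$ takes all but at most two values infinitely often, and H3 fails.

\paragraph{Case (R) has finite rank.}
Write $L_f/L_1=G_f\circ p$, so that $\mathsf T(r,L_f/L_1)=\deg(G_f)\,\mathsf T(r,p)+O(1)$. For $f=g$, the left side is at least $cr$ for large $r$, because of the poles. So $\mathsf T(r,p)\geq c'r$. For any $f$, the left side is at most $Cr+O(\log r)$, with $C$ independent of $f$. The degrees of the $G_f$ are thus bounded by some $n$. Evaluation at $n+1$ points which are not poles of any $G_f$ is injective on this vector space, so its dimension is at most $n+1$.

\paragraph{The quotient map.}
Now assume that H3 fails. The set $E$ of pairs $(u,u')$ such that $L(u,\cdot)$ and $L(u',\cdot)$ are proportional is an analytic equivalence relation. It contains no horizontal or vertical line. Otherwise all the $L(u,\cdot)$ would be proportional, and a zero of $L_1$ would contradict H2.

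Let $E'$ be the set of nonisolated points of $E$. It is analytic of pure dimension one, and its two projections are open maps. It is reflexive and symmetric. It is also transitive: if $(u,u')$ and $(u',u'')$ lie in $E'$, moving $u'$ produces points of $E$ which accumulate at $(u,u'')$. Since $E\setminus E'$ is countable and H3 fails, $E'$ is not the diagonal.

Grauert's theorem gives a noninjective map $p:\C\to S$ whose fibers are the classes of $E'$. Each $L_f/L_1$ is constant on the fibers, so it equals $G_f\circ p$ with $G_f$ meromorphic on $S$. The zero divisor of $L_1$ is the pullback by $p$ of the polar divisor of $G_g$.

If $S$ were a torus, the zeros of $L_1$ would contain the preimage of a translated lattice under a nonconstant entire function. This contradicts Lemma~\ref{lem:cover}(ii) with $\sigma=2$. So $S$ is a subset of the sphere. If all the $G_f$ are rational, then (R) holds. Assume from now on that some $G_f$ is not. Then $S$ is $\C$ or $\C\setminus\{0\}$, and $p$ is entire.

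By Picard's theorem, this $G_f$ takes some finite value $c$ at infinitely many points $y_1,y_2,\dots$. Their preimages under $p$ are zeros of $L_f-cL_1\not\equiv0$. So $p$ has finite order. For every $n$, Nevanlinna's second main theorem gives
\[
(n-1)\mathsf T(r,p)\leq\sum_{k\leq n}\mathsf N\big(r,1/(p-y_k)\big)+O(\log r)\leq Cr+O(\log r),
\]
with $C$ independent of $n$. Hence $\mathsf T(r,p)=o(r)$ and $\log M(r,p)=o(r)$. Such a function omits no value, so $S=\C$.

\paragraph{The map $p$ is a polynomial.}
Suppose that $p$ is transcendental. Let $n(t)$ count the poles of $G_g$ in $|z|\leq t$. By Lemma~\ref{lem:cover}(i) and the density of the zeros of $L_1$,
\[
n\big(M(r,p)/3\big)\leq Cr^2\quad\text{for large }r .
\]
In particular $n(t)=t^{o(1)}$. The canonical product $\Pi$ over these poles is therefore a nonconstant function of order zero.

Put $R=M(r,p)$. The function $\log M(r,p)$ is convex in $\log r$, with slope tending to infinity. So $M(\lambda r,p)\geq\lambda^4R$ for large $r$ and all $\lambda\geq1$. This gives $n(t)\leq Cr^2(t/R)^{1/2}$ for $t\geq R$, and hence
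\[
\log M(r,\Pi\circ p)\leq C\log R+\int_1^R\frac{n(t)}{t}dt+R\int_R^\infty\frac{n(t)}{t^2}dt=O(r^3).
\]
Thus $L_1$ and $\Pi\circ p$ have finite order and the same zeros. With $\Pi_g=G_g\Pi$, which is entire and has no zero in common with $\Pi$, we obtain
\[
\Pi\circ p=e^{-q}L_1,\qquad\Pi_g\circ p=e^{-q}L_g
\]
for a polynomial $q$.

These two functions cannot both tend to $0$ along a ray. Indeed, $p$ would then be bounded on the ray by Wiman's theorem, and a limit value of $p$ would be a common zero of $\Pi$ and $\Pi_g$. If $\deg q\geq2$, a ray on which $\Re q(u)/|u|\to\infty$ gives such a contradiction. So $q(u)=\lambda u+\lambda_0$. If $\lambda$ is not real, one half of $i\R$ gives the same contradiction.

Hence $\lambda$ is real and $\Pi\circ p$ is bounded on $i\R$. By Wiman's theorem, so is $p$. Since $\log M(r,p)=o(r)$, the function $p$ is constant, which is absurd.

\paragraph{Conclusion.}
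So $p$ is a polynomial of degree $n\geq2$. The zeros of $L_1$ form a union of fibers of $p$. A distant fiber consists of $n$ points of nearly equal modulus, whose arguments are nearly equally spaced. If $n\geq3$, a fixed proportion of the zeros would lie outside an angular neighborhood of $i\R$, contrary to the Cartwright--Levinson theorem.

Thus $n=2$, and $E'$ consists of the diagonal and a line $u+u'=2u_0$. As $E'$ is invariant under conjugation, $u_0$ is real. By H2, $L_f(u_0+u)=c(u)L_f(u_0-u)$ for all $f$, with $c$ entire and zero-free. This function has order at most one, is real on $\R$, and equals $1$ at $0$. So $c(u)=e^{2x_0u}$ with $x_0$ real, which is (S). \qed

\section{Proof of Proposition~\ref{prop:gen}}\label{app:gen}

Let $L_w$ be the Laplace transform of the unnormalized density with index $w$. These random functions are independent. Put $H(u)=\sum_l|\Re u_l|$. Each $e^{-H}L_w$ is Lipschitz on $\C^m$, with a deterministic constant.

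Given $u$, choose $k\in\mathbb Z^m$ such that $\zeta=u-i\pi k$ satisfies $|\Im\zeta_l|\leq\pi/2$ for all $l$. Then
\[
\Big|\int_{[-1,1]^m}e^{\zeta\cdot x}dx\Big|=\prod_l\Big|\frac{2\sinh\zeta_l}{\zeta_l}\Big|\geq c\,e^{H(u)}(1+\|u\|)^{-m}.
\]
So one of $\xi_{w,k},\xi'_{w,k}$ enters $e^{-H(u)}L_w(u)$ with a coefficient of modulus at least $c(1+\|u\|)^{-m-s}$. Hence
\[
\PP\big(e^{-H(u)}|L_w(u)|\leq\epsilon\big)\leq C\epsilon(1+\|u\|)^{m+s}.
\]
For $\epsilon\leq1\leq r$, cover the ball $\|u\|\leq r$ by $C(r/\epsilon)^{2m}$ balls of radius $\epsilon$. This gives
\[
\PP\Big(\inf_{\|u\|\leq r}\max_we^{-H(u)}|L_w(u)|\leq\epsilon\Big)\leq Cr^{2m+N(m+s)}\epsilon^{N-2m}.
\]
Letting $\epsilon\to0$ proves H2. Now take $r$ an integer and $\epsilon$ a large negative power of $r$. By the Borel--Cantelli lemma and H2, almost surely $\max_w|L_w(u)|\geq ce^{H(u)}(1+\|u\|)^{-C}$ for all $u$. This implies H4.

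It remains to show that $D=\emptyset$. Fix $w_0$ and condition on $L_{w_0}$. Let $\mathcal K$ be a compact set of pairs $u\neq u'$ with $L_{w_0}(u)\neq0$. For $w\neq w_0$, the minor
\[
L_w(u)L_{w_0}(u')-L_w(u')L_{w_0}(u)
\]
is the integral of the $w$th density against the nonzero function $L_{w_0}(u')e^{u\cdot x}-L_{w_0}(u)e^{u'\cdot x}$. This function has a nonzero Fourier coefficient. By compactness, the minor has modulus at most $\epsilon$ with probability at most $C\epsilon$, uniformly on $\mathcal K$. The $N-1$ minors are conditionally independent and Lipschitz on $\mathcal K$. The same covering argument bounds the probability of a common zero in $\mathcal K$ by $C\epsilon^{N-1-4m}$, which tends to $0$. We conclude by exhaustion, using H2 to choose $w_0$. \qed

\section{Proof of Theorem~\ref{th:cons}}\label{app:cons}

\paragraph{The probabilistic step.}
Let $\Phi$ be the characteristic function of $\mathbf Y$ and $p_n=\PP(\|\mathbf Y\|>n)$. Take an $n^{-2}$-net of $[-1,1]^d$ of polynomial size. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely for large $n$, we have $|\hat p_n-p_n|\leq n^{-2/5}$, and $|\hat\Phi_n-\Phi|\leq n^{-2/5}$ on the net. Moving $t$ by at most $n^{-2}$ changes $e^{it\cdot y}$ by at most $n^{-1}+2\cdot\mathbf 1_{\|y\|>n}$. So, almost surely, $\delta_n\to0$ and
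\[
\sup_{[-1,1]^d}|\hat\Phi_n-\Phi|\leq\delta_n\quad\text{for large }n.
\]
We work on this event.

The sequence $\hat\tau_n$ is bounded away from $0$, so it takes finitely many values. It suffices to consider a subsequence on which $\hat\tau_n=\tau$, and to extract a further subsequence on which the loss tends to $0$. Note that $|\Phi(te_j)|\geq1/2$ for $|t|\leq\tau$.

Center and rescale each $X_j$ so that $\E X_j=0$ and $\max_{|t|\leq\tau}|\psi_j(t)|=1$. We still write $R$ for the law of $\mathbf X$. Now $\varphi_j$ is the characteristic function of $K_j(0,\cdot)$, so $|\varphi_j|\leq1$. Hence $R$ is admissible for large $n$, with $v_j=\psi_j$ and $c_j=\varphi_j$. It follows that
\begin{equation}\label{eq:Vup}
V(\hat Q_n)\leq V(R)+1/n .
\end{equation}

\paragraph{Compactness.}
For a centered light-tailed $Q$, Hadamard's theorem gives
\begin{equation}\label{eq:had}
L_{Q,j}(v)=\prod_z(1-v/z)e^{v/z}.
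\end{equation}
Since $|(1-w)e^w|\leq e^{|w|^2/2}$, we get $|L_{Q,j}(v)|\leq\exp(V_j(Q)|v|^2/2)$. By \eqref{eq:Vup}, the $\hat Q_n$ are uniformly sub-Gaussian. Along a subsequence they converge in $2$-Wasserstein distance to a law $Q$, and their Laplace transforms converge locally uniformly. Hurwitz's theorem and Fatou's lemma give
\begin{equation}\label{eq:lsc}
V_j(Q)\leq\liminf V_j(\hat Q_n)<\infty .
\end{equation}

Let $v_{j,n},c_{j,n}$ be functions for which $\hat Q_n$ satisfies \eqref{eq:fit}. Along a further subsequence, the graphs $\{(t,v_{j,n}(t),c_{j,n}(t))\}$ converge in Hausdorff distance to compact connected sets $\mathcal G_j$. Each $\mathcal G_j$ contains $(0,0,1)$, projects onto $[-\tau,\tau]$, and is invariant under $(t,v,c)\mapsto(-t,\bar v,\bar c)$. Passing to the limit in \eqref{eq:fit}, we obtain
\begin{equation}\label{eq:lim}
\Phi(t_1,\dots,t_d)=L_Q(v_1,\dots,v_d)\prod_jc_j\qquad\text{whenever all }(t_j,v_j,c_j)\in\mathcal G_j .
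\end{equation}

\paragraph{Rigidity.}
Fix $j$. For $\iota=(t_k,v_k,c_k)_{k\neq j}\in\prod_{k\neq j}\mathcal G_k$, define
\[
F_\iota(u)=\E\big[e^{uX_j}e^{it_{-j}\cdot Y_{-j}}\big],\qquad
\tilde F_\iota(v)=L_Q(v_1,\dots,v_{j-1},v,v_{j+1},\dots,v_d)\prod_{k\neq j}c_k .
\]
The distinguished index has all its entries equal to $(0,0,1)$, so that $F_0=L_{R,j}$ and $\tilde F_0=L_{Q,j}$. By Lemma~\ref{lem:transfer}, the family $F$ has no common zero and $D$ is countable. Condition (a) of Proposition~\ref{prop:rig} follows from Lemma~\ref{lem:zeros} and \eqref{eq:lsc}. The symmetry of the $\mathcal G_k$ makes $\Gamma$ invariant under conjugation.

For $(t,v,c)\in\mathcal G_j$, equation \eqref{eq:lim} reads $\varphi_j(t)F(\psi_j(t))=c\tilde F(v)$. The distinguished component of both sides is $\Phi(te_j)\neq0$, so $(v,\psi_j(t))\in\Gamma$. The function $\psi_j$ takes uncountably many values and $\Gamma$ has countable fibers. Hence the projection of $\Gamma$ is uncountable, and the proposition applies.

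By \eqref{eq:alt}, $\psi_j(t)-h(v)$ takes countably many values on the connected set $\mathcal G_j$, and it vanishes somewhere. So it is zero on $\mathcal G_j$. As $(0,0,1)\in\mathcal G_j$, we conclude that, for some real $\alpha_j$ and some entire function $a_j$,
\[
\psi_j(t)=\alpha_jv\ \text{ on }\mathcal G_j,\qquad L_{Q,j}(v)=a_j(v)L_{R,j}(\alpha_jv)\ \text{ on }\C.
\]
Since $|v|\leq1$ on $\mathcal G_j$ and $\max|\psi_j|=1$, we have $|\alpha_j|\geq1$.

\paragraph{Minimality.}
The factorization gives
\[
V_j(Q)=\alpha_j^2V_j(R)+\sum_{a_j(z)=0}|z|^{-2},
\]
where $V_j(R)>0$. Comparing with \eqref{eq:Vup} and \eqref{eq:lsc} shows that $|\alpha_j|=1$, that $a_j$ has no zero, and that $V_j(\hat Q_n)\to V_j(Q)$.

This last convergence implies that the tails of the series $V_j(\hat Q_n)$ are uniformly small. We may therefore pass to the limit in \eqref{eq:had}, and $L_{Q,j}$ is the product \eqref{eq:had} over its own zeros. These are the zeros of $L_{R,j}(\alpha_j\,\cdot)$, so $a_j=1$.

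The distinguished component of \eqref{eq:lim} now gives $c=\varphi_j(t)\neq0$ on $\mathcal G_j$. Then \eqref{eq:lim} gives $L_Q(v)=L_R(\alpha_1v_1,\dots,\alpha_dv_d)$ on a product of nonconstant curves, hence everywhere. So $Q$ is the image of $R$ under sign changes. As the variances converge to positive limits, $\ell(\hat Q_n^\circ,R)\to0$ along the subsequence. \qed

\section{Proof of Theorem~\ref{th:low}}\label{app:low}

Let $\mathcal P$ be the set of probability densities on $[-1,1]^d$, which is complete for the $L^1$ distance. We identify a density with its law. Let $\mathcal P_j$ be the subset on which the pair $(X_j,X_{-j})$ has $D=\emptyset$; this condition implies H2.

Linear independence of $L(u,\cdot)$ and $L(u',\cdot)$ on a compact set of pairs $u\neq u'$ is an open condition, so $\mathcal P_j$ is a $G_\delta$ set. It is also dense. To see this, start from a density which is bounded below by a positive constant, and split $[-1,1]^{d-1}$ into six cells of positive volume. Apply Proposition~\ref{prop:gen} with $m=1$, small $\eta$, and $W$ the cell containing $X_{-j}$, spreading each perturbation uniformly over its cell. Thus $\mathcal P_*=\bigcap_j\mathcal P_j$ is residual.

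Suppose that the theorem fails for $\hat R_n$ and $r_n$. Write $\PP_f$ for the law of a noise-free sample with density $f$, and let
\[
E_N=\big\{f\in\mathcal P:\ \PP_f(\ell(\hat R_n,f)>r_n)\leq1/3\text{ for all }n\geq N\big\}.
\]
These probabilities are lower semicontinuous in $f$, so $E_N$ is closed. The sets $E_N$ cover $\mathcal P_*$. By Baire's theorem, one of them contains a nonempty open set $\mathcal U$.

Take $\mathbf X$ with density $f\in\mathcal U\cap\mathcal P_*$, and let $\boldsymbol\xi$ be independent of it and uniform on the cube. For small $\eta>0$, the density $f_\eta$ of $(1-\eta)\mathbf X+\eta\boldsymbol\xi$ lies in $\mathcal U$. Under $\PP_{f_\eta}$, we therefore have $\ell(\hat R_n,f_\eta)\leq r_n$ with probability at least $2/3$, for large $n$.

The same data are noisy observations of the signal $(1-\eta)\mathbf X$. So we also have $\ell(\hat R_n,f)\leq r_n$ with probability tending to $1$. Hence $f_\eta$ is a coordinatewise affine image of $f$, and satisfies H2. But $\E[e^{u\eta\xi_1}]=0$ at $u=i\pi/\eta$, so H2 fails for $f_\eta$. This contradiction ends the proof. \qed

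\end{document}
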